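\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\divi}{div}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\crys}{\mathrm{crys}}

\begin{document}

\title{The Variational Tate Conjecture for divisors at finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morrow proved that a divisor class on a fibre of a smooth, projective family in characteristic $p$ extends to the family when its crystalline class does. We show that, up to a finite \'etale base change, it is enough to test this on one infinitesimal neighbourhood of the fibre, whose order is polynomial in the size of the class. The exponent is within $1$ of the best possible.

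Over a curve we also count the classes which do not extend, weighted by the order to which they lift, and we obtain the optimal exponent.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction and statement of main results}

Let $k$ be an algebraically closed field of characteristic $p>0$, with Witt ring $W$. Let $f:X\to S$ be a smooth, projective morphism to a smooth, connected $k$-variety, with connected fibres of dimension $d\ge2$. The Crystalline Variational Tate Conjecture \cite[Conj.~0.1]{Mor} predicts that a cycle class on a closed fibre $X_s$ comes from a cycle on $X$ as soon as it comes from the crystalline cohomology of $X$. Morrow established the case of divisors. With $\phi$ denoting the Frobenius, the essential implication is the following.

\begin{theorem}[{Morrow \cite[Thm.~1.4]{Mor}}]\label{morrow}
Let $L\in\Pic(X_s)$. If $c_1(L)$ lifts to $H^2_\crys(X/W)_\QQ^{\phi=p}$, then $L$ is numerically equivalent to the restriction of an element of $\Pic(X)_\QQ$.
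\end{theorem}

His proof lifts a power of $L$ to all the thickenings
\[Y_r:=X\times_S\Spec\OO_{S,s}/\mm_s^r\]
and then algebraises. Lazda and P\'al \cite{LP} later treated semistable families. Our aim is to determine how many of the $Y_r$ are really needed.

A condition on $Y_r$ cannot detect finite monodromy, so we allow a base change. We say that $L\in\Pic(X_s)$ \emph{deforms} if there are a finite \'etale cover $S_1\to S$ and an element of $\Pic(X\times_SS_1)_\QQ$ whose restriction to some fibre above $s$ is numerically equivalent to $L$. Otherwise $L$ is \emph{exceptional}. Fix a relatively ample line bundle $H$ and put
\[\langle L,L'\rangle:=L\cdot L'\cdot H^{d-2},\qquad
|L|^2:=2\frac{\langle L,H\rangle^2}{\langle H,H\rangle}-\langle L,L\rangle .\]
By the Hodge index theorem, $|\cdot|$ is a Euclidean norm on the lattice $\Num(X_s)$ of numerical classes. Let $b_2$ and $\rho$ be the second Betti number and the Picard number of the geometric generic fibre $X_{\bar\eta}$, and set
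\[b:=b_2-\rho .\]
If $b=0$ then every line bundle deforms, so we assume $b\ge1$.

\begin{theorem}[See \S\ref{s1}]\label{main}
For each closed point $s\in S$ there is a constant $C$ such that $L\in\Pic(X_s)$ deforms whenever one of the following holds:
\begin{description}
\item[(order)] $L$ lifts to $Y_r$ for some $r>C|L|^{b-1}$.
\item[(crys-$\phi$-$r$)] $c_1(L)\in H^2_\crys(X_s/W)$ lifts to $H^2_\crys(Y_r/W)^{\phi=p}$ for some $r>C|L|^{b-1}$.
\item[(mon)] For some $N$ prime to $p$, the $\pi_1(S,s)$-orbit $\Sigma$ of $c_1(L)\in H^2(X_s,\mu_N)$ satisfies $C|L|\cdot\#\Sigma<N$.
\end{description}
If $S$ is a curve, then $C$ may be chosen independently of $s$.
\end{theorem}

Under the hypothesis of Theorem \ref{morrow}, a fixed power of $L$ satisfies (crys-$\phi$-$r$) for all large $r$, and that theorem follows; see Remark \ref{recover}. The exponent $b-1$ cannot be replaced in general by anything smaller than $b-2$.

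Our second result takes all the fibres into account. For $\lambda\in\Num(X_s)$, let $r(\lambda)\ge1$ be the supremum of the $r$ such that some line bundle in the class $\lambda$ lifts to $Y_r$.

\begin{theorem}[See \S\ref{s1}]\label{count}
Suppose that $S$ is a curve. There is a constant $C$ such that, for all $T\ge1$,
\[\sum_{s\in S(k)}\ \sum_{\substack{\lambda\in\Num(X_s)\ \mathrm{exceptional}\\ |\lambda|\le T}}r(\lambda)\ \le\ C\,T^{b_2}.\]
\end{theorem}

Here the exponent is optimal. Both theorems are deduced from a finer inequality, which holds for each monodromy orbit separately. Note that a $\pi_1(S)$-stable subset of $H^2(X_{\bar\eta},\mu_N)$ determines a subset of $H^2(X_s,\mu_N)$ for every $s$.

\begin{theorem}[See \S\ref{s3}]\label{orbit}
Suppose that $S$ is a curve. There is a constant $C_0\ge1$ with the following property. Let $N$ be prime to $p$, and let $\Sigma\subseteq H^2(X_{\bar\eta},\mu_N)$ be stable under $\pi_1(S)$. Let $L_i\in\Pic(X_{s_i})$ be finitely many exceptional line bundles, no two of which are numerically equivalent on the same fibre. Assume that $|L_i|\le N/C_0$, that $c_1(L_i)\in\Sigma$, and that $L_i$ lifts modulo $\mm_{s_i}^{r_i}$. Then
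\[\sum_i r_i\le C_0\cdot\#\Sigma .\]
\end{theorem}

This too is sharp, up to the value of $C_0$. The examples are in Section \ref{s4}.

We briefly compare these statements with earlier work. Finiteness of the sum in Theorem \ref{count} follows from boundedness of the Picard scheme and Greenberg's theorem \cite{Gre}; the issue is its rate of growth. For families of K3 type, estimates of this strength come from the modularity of special divisors on orthogonal Shimura varieties. They are central to the work of Maulik, Shankar and Tang \cite{MST} in characteristic $p$ and of Tayou \cite{Tay} over $\mathbb C$. No such moduli space is available for a general family. Ambrosi \cite{Amb} used Theorem \ref{morrow} to study Picard numbers at Galois generic points, and observed that his comparison method does not apply to a single $\ell$-adically invariant class. Such a class satisfies (mon).

The proof of Theorem \ref{orbit} rests on dividing the $L_i$ by $N$. Reduce to a family of surfaces and choose a pencil of curves, with Jacobian $J$. Over a cover of $S$ of degree $\#\Sigma$, the classes in $\Sigma$ define a $J$-torsor $P$, as in the Artin--Tate comparison of Brauer and Tate--Shafarevich groups \cite{Tat}. Each $L_i$ gives a section of $P$ of \emph{bounded} height over an infinitesimal neighbourhood of order $r_i$, whereas $P$ has no section over $\bar\eta$. The torsors $P$ need not form a bounded family, but their normalised intersection numbers are bounded. We show that the absence of a section forces a large Seshadri constant, so that certain Wronskians have no common zero on the generic fibre. The infinitesimal sections force the same Wronskians to vanish to high order, and an intersection number then bounds $\sum r_i$. The Seshadri estimate adapts Mumford's gap principle \cite{Mum}, and the vanishing estimate is in the spirit of the determinant method \cite{BP}.

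We prove nothing about cycles of higher codimension, and we do not know whether Theorem \ref{main} holds with the exponent $b-2$.

\section{The finite-order criterion}\label{s1}

In this section we deduce Theorems \ref{main} and \ref{count} from Theorem \ref{orbit}.

Let $\Lambda:=\Num(X_{\bar\eta})$, and let $\Delta\ge1$ be the absolute value of the discriminant of $\langle\,,\rangle$ on $\Lambda$. Specialisation embeds $\Lambda$ isometrically in $\Num(X_s)$, compatibly with \'etale Chern classes. Let $V_s$ be the $\QQ$-span of the image, and let $L^\perp$ be the component of $L$ orthogonal to $V_s$. Since $H\in V_s$, we have $|L|^2\ge|L^\perp|^2=-\langle L^\perp,L^\perp\rangle$.

\begin{lemma}\label{lattice}
A line bundle $L\in\Pic(X_s)$ deforms if and only if $L^\perp=0$. If $L$ is exceptional, then $|L^\perp|\ge\Delta^{-1/2}$.
\end{lemma}
\begin{proof}
If $L$ deforms, then its class lies in $V_s$. Conversely, the Galois group of $k(S)$ acts on $\Lambda$ through a finite group. This is a quotient of $\pi_1(S)$, because $\Lambda\subseteq H^2(X_{\bar\eta},\QQ_\ell(1))$ for $\ell\ne p$. Let $S_1$ be the corresponding cover. Taking norms shows that every element of $\Lambda$ has a multiple defined on the generic fibre of $X\times_SS_1$, and this extends to $X\times_SS_1$ by regularity.

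For the second assertion, $\pm\Delta|L^\perp|^2$ is the discriminant of the integral lattice $\Lambda\oplus\ZZ L$.
\end{proof}

The next lemma is a standard consequence of the syntomic description of $\ZZ_p(1)$; compare \cite[Rmk.~3.7]{Mor}.

\begin{lemma}\label{syntomic}
Suppose that $S$ is a curve. If $c_1(L)$ lifts to $H^2_\crys(Y_r/W)^{\phi=p}$, then $L^{p^2}$ lifts to $Y_r$.
\end{lemma}
\begin{proof}
Let $Y$ be a local complete intersection over $k$, such as $Y_r$. Write $\mathcal K(Y)=R\Gamma_\crys(Y/W)$, and let $\iota:\mathcal N(Y)\to\mathcal K(Y)$ be the fibre of $\mathcal K(Y)\to R\Gamma(Y,\OO_Y)$. The crystalline Chern class gives a functorial fibre sequence
\[R\Gamma(Y,\ZZ_p(1)):=R\Gamma(Y,\mathbb G_m)^\wedge_p[-1]\longrightarrow\mathcal N(Y)\xrightarrow{\ \phi_1-\iota\ }\mathcal K(Y),\]
where $\phi_1=\phi/p$ is the divided Frobenius; see \cite[Prop.~7.17 and \S8]{BMS} or \cite[Thm.~7.3.5]{BL}. Multiplication by $p$ defines a map $j:\mathcal K\to\mathcal N$ with $\iota j=p$, $j\iota=p$ and $\phi_1j=\phi$. In particular $(\phi_1-\iota)j=\phi-p$.

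Let $y$ be the given lift. Then $jy$ comes from some $z\in H^2(Y_r,\ZZ_p(1))$. The class $z|_{X_s}-pc_1(L)$ dies in $H^2(\mathcal N(X_s))$, so it lies in a quotient of $M/(\phi-p)M$, where $M:=H^1_\crys(X_s/W)$. On this Dieudonn\'e module we have $\phi-p=\phi(1-V)$, and $1-V$ is surjective because $k$ is algebraically closed. Thus $M/(\phi-p)M$ is killed by $p$, and $pz$ lifts $c_1(L^{p^2})\in H^2(X_s,\ZZ_p(1))$.

Finally, the sheaf $U:=\ker(\OO_{Y_r}^\times\to\OO_{X_s}^\times)$ is killed by a power of $p$, so its cohomology is unchanged by $p$-completion. Hence a line bundle and its class in $H^2(X_s,\ZZ_p(1))$ have the same obstruction to lifting in $H^2(X_s,U)$.
\end{proof}

We also need the size of the orbits modulo a large prime $N$. For such $N$, the $\ZZ_N$-module $\mathbb H_N:=H^2(X_{\bar\eta},\ZZ_N(1))$ is free of rank $b_2$, since its torsion comes from the N\'eron--Severi group. The Chern class of every line bundle on every fibre lies in the subgroup $\mathbb H_N/N\subseteq H^2(X_{\bar\eta},\mu_N)$.

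\begin{lemma}\label{quadric}
Assume that some fibre carries an exceptional line bundle. There is a constant $C_1$ such that, for all large primes $N$, each $\pi_1(S)$-orbit in $\mathbb H_N/N$ has at most $C_1N^{b-1}$ elements.
\end{lemma}
\begin{proof}
Cup product with $H^{d-2}$ extends $\langle\,,\rangle$ to an invariant form on $\mathbb H_N$. If $N\nmid\Delta$, there is an equivariant orthogonal decomposition $\mathbb H_N=(\Lambda\otimes\ZZ_N)\oplus\mathbb T_N$, with $\mathbb T_N$ of rank $b$. The action on the first summand is through a fixed finite group.

Fix an exceptional $L_0$. The nonzero rational number $\langle L_0^\perp,L_0^\perp\rangle$ is a unit at all large $N$, so the quadratic form on $\mathbb T_N/N$ is not zero. Each of its level sets therefore has at most $2N^{b-1}$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count} (assuming Thm.~\ref{orbit})]
We may assume that $T$ is large. Choose a prime $N$ between $C_0T$ and $2C_0T$, and apply Theorem \ref{orbit} with $\Sigma=\mathbb H_N/N$. Every finite choice of classes and of lifts contributes at most $C_0N^{b_2}$.
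\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (assuming Thm.~\ref{orbit})]
There is nothing to prove if $S$ is a point. If $\dim S>1$, let $k'$ be an algebraic closure of $k(S)$. Choose an irreducible curve in $S_{k'}$ through $s$ and through the $k'$-point given by $\bar\eta$, and normalise it. This curve dominates $S$, so pulling back the family to it changes neither $b$ nor $V_s$, and it preserves each of the three conditions. Hence we may assume that $S$ is a curve.

Let $L$ be exceptional; we show that all three conditions fail for a suitable $C$. Since $|L|\ge\Delta^{-1/2}$, there is a prime $N$ to which Lemma \ref{quadric} applies with $C_0|L|\le N\le C_2|L|$, where $C_2$ depends only on the family. If $L$ lifts to $Y_r$, then Theorem \ref{orbit}, applied to the orbit of $c_1(L)$, gives
\[r\le C_0C_1(C_2|L|)^{b-1}.\]
This excludes (order). The same bound for $L^{p^2}$ excludes (crys-$\phi$-$r$), by Lemma \ref{syntomic}.

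Now let $N$ be any integer prime to $p$ and let $\Sigma$ be the orbit of $c_1(L)$. We claim that $N\le pC_0^2|L|\cdot\#\Sigma$, which excludes (mon). This is clear if $N<C_0|L|$. Otherwise let $a\ge0$ be maximal with $p^a|L|\le N/C_0$. The $a$-th power of the absolute Frobenius of $Y_{p^a}$ factors through $X_s$, so $L^{p^a}$ lifts to $Y_{p^a}$. Its orbit is $p^a\Sigma$, so Theorem \ref{orbit} gives $p^a\le C_0\cdot\#\Sigma$. The claim follows from the maximality of $a$.
\end{proof}

\begin{remark}[Descent to $S$]\label{recover}
Suppose that $c_1(L)$ lifts to $c\in H^2_\crys(X/W)_\QQ^{\phi=p}$. Clearing denominators and torsion, we find a power of $L$ satisfying (crys-$\phi$-$r$). So $L$ deforms to some $\tilde L$ over a connected cover $S_1$. The classes $c_1(\tilde L)$ and $c$ agree on one fibre, hence on all fibres \cite[Thm.~4.1]{Ogu}. The norm of $\tilde L$, divided by the degree of $S_1\to S$, is then the extension required in Theorem \ref{morrow}.

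Likewise, if $c_1(L)\in H^2(X_s,\QQ_\ell(1))$ is invariant under monodromy, then its orbits modulo $\ell^n$ have bounded size. So (mon) holds, and the same norm argument applies.
\end{remark}

\section{Infinitesimal sections of torsors}\label{s2}

This section contains the main estimate, and is independent of the family $f$. Let $\bar S$ be a smooth, projective, connected curve over $k$, and let $S\subseteq\bar S$ be a nonempty open subset. Let $\Omega$ be an algebraic closure of $k(S)$ and let $u$ be the coordinate on $\PP^1$. We fix:
\begin{itemize}
\item a semi-abelian scheme $J\to\PP^1\times S$ of relative dimension $g\ge1$, which is abelian at the generic point of $\PP^1\times\{s\}$ for every $s\in S$;
\item a normal projective variety $\bar J$ over $\PP^1\times\bar S$ containing $J$ as an open subscheme;
\item an ample line bundle $\Theta$ on $\bar J$ which is symmetric on the generic fibre of $J\to\PP^1\times S$.
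\end{itemize}

By a \emph{covering} we mean the following data. The first is a smooth, projective, connected curve $\bar S'$, finite of degree $\delta$ over $\bar S$, with $k(\bar S')\subseteq\Omega$; we write $S'$ for the preimage of $S$. The second is an integer $N$ prime to $p$. The third is a $J_{S'}$-torsor $P\to\PP^1\times S'$, together with a morphism $\pi:P\to J_{S'}$ over $\PP^1\times S'$ such that $\pi(x+a)=\pi(x)+Na$. Then $\pi$ is \'etale and the class of $P$ is killed by $N$. The covering is \emph{non-split} if $P$ has no point over $\Omega(u)$.

A \emph{section of order $r$} at $s\in S'(k)$ is a section $\sigma$ of $P$ over $\PP^1\times\Spec\OO_{S',s}/\mm_s^r$. Its \emph{height} is $N^{-2}$ times the degree of $(\pi\sigma)^*\Theta$ on $\PP^1\times\{s\}$.

\begin{theorem}\label{torsor}
For each $h>0$ there is a constant $C$ with the following property. If a non-split covering has sections of height at most $h$ and of orders $r_1,\dots,r_q$ at distinct points of $S'$, then $r_1+\dots+r_q\le C\delta$.
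\end{theorem}

Replacing $\bar S'$ by a finite cover multiplies both sides of this inequality by the degree of the cover. So we may enlarge $\bar S'$ at will, and we may also replace $\bar S$ by a fixed finite cover.

Let $\bar P$ be the normalisation of $\bar J$ in $k(P)$. It is finite over $\bar J$, it maps to $\PP^1\times\bar S'$, and it contains $P$ as an open subscheme by Zariski's Main Theorem. The two coincide over the locus where $J$ is abelian. Pullbacks of divisors on $\PP^1\times\bar S$ will be denoted by the same letter.

\subsection{The canonical divisor}

\begin{lemma}\label{canonical}
After replacing $\bar S$ by a finite cover, there is an effective divisor $D$ on $\PP^1\times\bar S$ such that every covering has the following properties once $\bar S'$ is enlarged. The morphism $\bar P\to\bar S'$ is smooth outside a closed subset of codimension $\ge2$, and on its smooth locus there is an injection $\omega_{\bar P/\bar S'}\to\OO(D)$ which is an isomorphism outside $D$.
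\end{lemma}
\begin{proof}
Call a normal variety over a curve \emph{good} if it is smooth over the curve outside codimension $2$. Goodness can always be achieved by a finite base change followed by normalisation: first make the generic fibre geometrically normal, and then make the finitely many remaining fibres generically reduced, using \cite[Lem.~2.13]{dJ}. It persists under further normalised base change, which agrees with ordinary base change over the smooth locus.

Fix a prime $\ell\ge3$ different from $p$. Given $\bar S'$, let $K$ be the field obtained from $k(S')(u)$ by adjoining the $\ell$-torsion points of $J$. Let $J^+$ and $P^+$ be the normalisations of $\bar J$ in the function fields of $J_K$ and $P_K$. Replace $\bar S$ by a cover so that $J^+$ is good for $\bar S'=\bar S$.

Let $\omega$ be the product of $du$ with a nonzero invariant $g$-form on the generic fibre of $J$. It is a rational top form relative to $\bar S$. Choose an effective divisor $D_0$ on $\PP^1\times\bar S$ such that $J$ is abelian and $\omega$ is a generator outside $D_0$, and such that $\divi(\omega)\le D_0$ on $J^+$. The last condition can be met because $\omega$ has neither zeros nor poles on $J_K$. By goodness it continues to hold for every $\bar S'$.

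Given a covering, enlarge $\bar S'$ until $\bar P$ and $P^+$ are good. The finite map $P^+\to J^+$ is \'etale outside $D_0$, and we claim that it is tamely ramified along every prime divisor of $J^+$. Indeed, $J_K$ has semistable reduction at every discrete valuation of $K/k$, by Raynaud's criterion, so inertia acts unipotently on its Tate modules \cite[Exp.~IX, 3.5 and 4.7]{SGA7}. Thus inertia acts on $J[N]$ through a group of order prime to $p$. The generic fibre of $\pi$ is a $J[N]$-torsor, so the same holds for the action on it.

By the Hurwitz formula, the ramification divisor of $P^+\to J^+$ is therefore at most $D_0$. Hence $\divi(\pi^*\omega)\le2D_0$ on $P^+$. The finite separable map $P^+\to\bar P$ has an effective ramification divisor, so the same inequality holds on $\bar P$. Take $D=2D_0$.
\end{proof}

We now fix some constants, all independent of the covering. Replace $\Theta$ by a power, and $h$ accordingly, so that $\Theta$ is very ample and its sections which vanish on the zero section have no other common zero on $J$.

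A point $y\in J(\overline{\Omega(u)})$ is given by a map $\Gamma\to\bar J$ from a smooth, projective $\Omega$-curve which is finite over $\PP^1_\Omega$. Its height is $h_\Theta(y):=\deg y^*\Theta/\deg(\Gamma/\PP^1_\Omega)$. Choose $c_1$ with $|h_\Theta-\hat h|\le c_1$, where the N\'eron--Tate height $\hat h$ is a non-negative quadratic form.

Choose $c_2\ge0$ such that, for every $s\in S$, the conormal bundle of the zero section of $J$ restricts on $\PP^1\times\{s\}$ to a sum of line bundles of degree at most $c_2$. Finally, choose a multiple $\nu$ of $4$ with
\[\nu\ge\max(20c_1,\ 80h,\ c_2+1).\]

By quasi-compactness, it suffices to count the sections lying over a neighbourhood of a given point of $S$. Shrinking $S$, we may therefore assume that there are distinct $u_1,\dots,u_\nu\in k$ such that $J$ is abelian over each $\{u_i\}\times S$ and no $\{u_i\}\times\bar S$ is contained in $D$. Let $P_i$ be the restriction of $P$ to $\{u_i\}\times S'$. Consider the ample $\QQ$-line bundle
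\[A:=\frac4{N^2}\,\pi^*\Theta+\frac{3\nu}4\,F\]
on $\bar P$, where $F$ is the pullback of $\OO_{\PP^1}(1)$. On each geometric fibre of $P_i\to S'$, identified with the corresponding fibre of $J$, it is numerically equivalent to the very ample bundle $4\Theta$.

\subsection{Separation of jets}

\begin{lemma}\label{seshadri}
Suppose that the covering is non-split, and let $z_i\in P_i(\Omega)$ for $i=1,\dots,\nu$. Then every integral curve $\Gamma\subseteq\bar P_\Omega$ satisfies $A\cdot\Gamma\ge\sum_i\mult_{z_i}\Gamma$. Consequently, for all large and sufficiently divisible $m$, the map
\[H^0(\bar P,mA)\otimes_k\Omega\longrightarrow\bigoplus_{i=1}^\nu mA\otimes\OO_{\bar P_\Omega}/\mm_{z_i}^{9m/10}\]
is surjective.
\end{lemma}
\begin{proof}
Put $\mu:=\sum_i\mult_{z_i}\Gamma$ and suppose that $A\cdot\Gamma<\mu$. By the preceding remark, $\Gamma$ is not contained in a fibre over $\PP^1_\Omega$. Let $e$ be its degree over $\PP^1_\Omega$, and let $x\in P(\overline{\Omega(u)})$ be a corresponding point. Since $\mu\le\nu e$, the definition of $A$ gives
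\begin{equation}\label{eq1}
\mu>\tfrac34\nu e,\qquad 4N^{-2}h_\Theta(\pi x)<\tfrac14\nu .
\end{equation}

If $\Gamma\to\PP^1_\Omega$ were purely inseparable, then the class of $P$ over $\Omega(u)$ would be killed by a power of $p$ as well as by $N$, and the covering would be split. So $x$ has a conjugate $x'\ne x$. Set $y:=x-x'\in J(\overline{\Omega(u)})$. Since $Ny=\pi x-\pi x'$, we obtain from (\ref{eq1}) that
\begin{equation}\label{eq2}
h_\Theta(y)\le4N^{-2}\hat h(\pi x)+c_1<\tfrac14\nu+5c_1\le\tfrac12\nu .
\end{equation}

Realise $x$ and $x'$ by maps to $\Gamma$ from one smooth, projective curve $\Gamma'$, of degree $e'$ over $\PP^1_\Omega$. For $v\in\Gamma'$ above $u_i$, let $e_v$ be the order of $u-u_i$ at $v$. Let $a_v$ and $a'_v$ be the orders at $v$ of the pullbacks of $\mm_{z_i}$ by $x$ and $x'$; both are at most $e_v$. The maps $x$ and $x'$ agree at $v$ to order at least
\[\min(a_v,a_v')\ge a_v+a'_v-e_v .\]
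Choose a section $\theta$ of $\Theta$ which vanishes on the zero section but not at $y$. Counting the zeros of $y^*\theta$ above $u_1,\dots,u_\nu$ gives
\[e'h_\Theta(y)\ge\sum_v(a_v+a_v'-e_v)=e'\Big(\frac{2\mu}e-\nu\Big)>\frac{e'\nu}2 .\]
This contradicts (\ref{eq2}) and proves the first assertion.

Let $E$ be the exceptional divisor of the blow-up of $\bar P_\Omega$ at the smooth points $z_i$. We have shown that $A-E$ is nef. As $A-\varepsilon E$ is ample for small $\varepsilon>0$, it follows that $A-\frac9{10}E$ is ample. Serre vanishing gives the surjectivity with $H^0(\bar P_\Omega,mA)$ as the source. For large $m$ this space is spanned by $H^0(\bar P,mA)$, because $A$ is ample on $\bar P$.
\end{proof}

\subsection{Wronskians}

Fix a covering with the properties of Lemma \ref{canonical}. Let $Z$ be the closure of $Z^\circ:=P_1\times_{S'}\dots\times_{S'}P_\nu$ in the $\nu$-fold fibre power of $\bar P$ over $\bar S'$. It is a projective variety of dimension $\nu g+1$. Every effective divisor on $\PP^1\times\bar S$ is nef, so
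\[A_Z:=\sum_i\mathrm{pr}_i^*(A+D)\]
is ample on $Z$.

Let $m$ be a positive multiple of $40N^2$, and put $n:=9m/10$. On the smooth locus of $\bar P\to\bar S'$, let $\mathcal E$ be the bundle of relative jets of $mA$ of order $<n$. Its rank is $R:=\binom{n+g}{g+1}$. The filtration by order shows that $\det\mathcal E=mRA+R'\omega_{\bar P/\bar S'}$ for an integer $0\le R'\le mR$.

The jets of any $R$ global sections of $mA$ define a section of $\det\mathcal E$, their Wronskian. By Lemma \ref{canonical} and the normality of $\bar P$, we may regard it as a global section of $mR(A+D)$ on $\bar P$.

Now take $\nu R$ global sections $\psi_1,\dots,\psi_{\nu R}$ of $mA$, and let $\Psi$ be the determinant of the resulting map
\[\OO_{Z^\circ}^{\nu R}\longrightarrow\bigoplus_i\mathrm{pr}_i^*\mathcal E .\]
Laplace expansion writes $\Psi$ as a signed sum of products of pullbacks of Wronskians. So $\Psi$ defines a global section of $mRA_Z$ on $Z$.

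\begin{lemma}\label{vanishing}
Put $\gamma:=36^{-g-1}/20$. Let $\sigma$ be a section of order $r$ and height at most $h$ at $s\in S'$. Let $\mathfrak a\subseteq\OO_Z$ be the ideal of the subscheme $(\sigma(u_1),\dots,\sigma(u_\nu))\cong\Spec\OO_{S',s}/\mm_s^r$. Then $\Psi$ lies in $\mathfrak a^{\lceil\gamma mR\rceil}\cdot\OO_Z(mRA_Z)$.
\end{lemma}
\begin{proof}
Let $t$ be a uniformiser of $O:=\OO_{S',s}$, and put $j:=m/40$ and $Q:=\binom{j+g}{g+1}$. The ideal $I$ of the image of $\sigma$ is locally generated by a regular sequence $t^r,y_1,\dots,y_g$, where $u,y_1,\dots,y_g$ are coordinates on $P$ relative to $S'$.

The restriction of $I/I^2$ to $\PP^1\times\{s\}$ is an extension of the conormal bundle of the zero section of $J$ by a trivial line bundle. Filtering by powers of $I$ and then of $t$, we see that $\OO_P/I^j$ is an iterated extension of $rQ$ line bundles on $\PP^1$, each of degree at most $c_2j$. The degree of $mA$ on this $\PP^1$ is at most $m(4h+\frac34\nu)\le\frac45\nu m$. Since $c_2j+1\le\nu j$, it follows that
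\[\operatorname{length}_OH^0(mA\otimes\OO_P/I^j)\le rQ\big(\tfrac45\nu m+c_2j+1\big)\le re_1,\qquad e_1:=\tfrac{33}{40}\nu mQ .\]
Hence the kernel of the map $O^{\nu R}\to H^0(mA\otimes\OO_P/I^j)$ given by the $\psi_l$ has colength at most $re_1$. A basis of this kernel gives sections $\psi'_l$ of $I^j\cdot mA$, whose determinant $\Psi'$ divides $t^{re_1}\Psi$.

In local coordinates, the rows of $\Psi'$ are indexed by $i\in\{1,\dots,\nu\}$ and by $(\alpha,\beta)\in\mathbb N\times\mathbb N^g$ with $\alpha+|\beta|<n$. The entries are the divided derivatives $\partial_u^{[\alpha]}\partial_y^{[\beta]}\psi'_l$, restricted to $P_i$. These operators are $O$-linear, so the entries lie in $\mathfrak a^{j-|\beta|}$ when $|\beta|<j$. For each such $\beta$ there are at least $n-j$ values of $\alpha$, and $\sum_{|\beta|<j}(j-|\beta|)=Q$. Therefore
\[t^{re_1}\Psi\in\mathfrak a^{e_2},\qquad e_2:=\nu(n-j)Q=\tfrac{35}{40}\nu mQ .\]
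The ideal $\mathfrak a$ is generated by a regular sequence containing $t^r$, so $\Psi\in\mathfrak a^{e_2-e_1}$. Finally $Q\ge(j/n)^{g+1}R=36^{-g-1}R$, whence $e_2-e_1=\nu mQ/20\ge\gamma mR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsor}]
Let $\mathfrak a_1,\dots,\mathfrak a_q$ be the ideals attached to the given sections. Blow up $Z$ along all of them, with total exceptional divisor $E$. We claim that $A_Z-\gamma E$ is nef. It is positive on curves contracted by the blow-up, so consider the strict transform $\Gamma$ of an integral curve in $Z$.

Suppose first that this curve lies in a fibre of $Z\to\bar S'$. If it avoids the centres, then $E\cdot\Gamma=0$. Otherwise it lies in the fibre containing the support of exactly one $\mathfrak a_l$, and $\mathfrak a_l$ restricts to a maximal ideal on that fibre. So $E\cdot\Gamma$ is the multiplicity of the curve at one point. This is at most $A_Z\cdot\Gamma$, since $A_Z$ is numerically equivalent to a very ample bundle on the fibre.

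Suppose next that the curve dominates $\bar S'$. It then gives a point $(z_1,\dots,z_\nu)\in Z^\circ(\Omega)$, and no $z_i$ lies over $D$. By Lemma \ref{seshadri}, we can choose $m$ and the $\psi_l$ so that $\Psi$ does not vanish at this point. By Lemma \ref{vanishing}, $mR\,A_Z\cdot\Gamma\ge\gamma mR\,E\cdot\Gamma$. This proves the claim.

Put $w:=\nu g$. The ideal $\mathfrak a_l$ has Hilbert--Samuel multiplicity $r_l$, so
\[0\le(A_Z-\gamma E)^{w+1}=A_Z^{w+1}-\gamma^{w+1}\sum_lr_l .\]

It remains to bound $A_Z^{w+1}$. Let $Z_0$ be the variety defined like $Z$, but using $J$ over $\bar S$ in place of $P$. Let $\Theta_0:=\sum_i\mathrm{pr}_i^*\Theta$, and let $G$ be a fibre of $Z_0\to\bar S$. The map $Z\to Z_0$ is finite of degree $\delta N^{2w}$. The class $A_Z$ is numerically the pullback of $4N^{-2}\Theta_0+\nu c_3G$, where $c_3:=D\cdot(\{u_1\}\times\bar S)$. As $G^2\equiv0$, we get
\[A_Z^{w+1}=\delta\Big(4^{w+1}N^{-2}\,\Theta_0^{w+1}+(w+1)4^w\nu c_3\,\Theta_0^w\cdot G\Big).\]
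The expression in brackets is bounded independently of the covering.
\end{proof}

\section{The orbit inequality}\label{s3}

We return to $f:X\to S$, with $S$ a curve. To reduce to families of surfaces we use the following standard fact.

\begin{lemma}\label{brauer}
Let $V$ be a smooth, connected, projective variety of dimension $d\ge3$ over an algebraically closed field $\Omega$, and let $\Gamma\subseteq V$ be a smooth curve cut out by $d-1$ hyperplanes. Let $V'$ be the generic linear surface section containing $\Gamma$, defined over $K=\Omega(\PP^{d-2})$, and assume that $V'$ is smooth. Then the kernel of $\Br(V)\to\Br(V'_{\bar K})$ has finite exponent.
\end{lemma}
\begin{proof}
The map $\Br(V)\to\Br(V')$ is injective, because $V$ and $V'$ have the same function field. Every class from $\Br(V)$ vanishes on $\Gamma_K$, which has a $K$-point, since $\Br(\Gamma)=0$. By the Leray spectral sequence in flat cohomology, the kernel in question therefore embeds in
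\[\ker\big(H^1(K,\Pic_{V'})\to H^1(K,\Pic_{\Gamma_K})\big).\]

Let $B\subseteq\Pic_{V'}$ be the Picard variety. The quotient $\Pic_{V'}/B$ is an extension of a lattice by a finite group scheme, so its $H^1$ has finite exponent. Also $\Pic^0_{\Gamma_K}$ is a direct factor of $\Pic_{\Gamma_K}$. It thus suffices to treat the kernel of $H^1(K,B)\to H^1(K,\Pic^0_{\Gamma_K})$. The map $B\to\Pic^0_{\Gamma_K}$ has finite kernel, as $\Gamma_K$ is ample on $V'$. By Poincar\'e reducibility it has a retraction up to isogeny, which finishes the proof.
\end{proof}

\begin{proposition}\label{cover}
There are integers $C,e\ge1$ with the following property. Let $N$ be prime to $p$, let $S'\to S$ be finite \'etale of degree $\delta$, and let $\xi\in H^0(S',R^2f_*\mu_N)$. Assume that $e\xi$ is not the class of a line bundle on any geometric generic fibre. Let $s_1,\dots,s_q\in S'(k)$ be distinct, and let $L_i\in\Pic(X_{s_i})$ satisfy $c_1(L_i)=\xi_{s_i}$ and $|L_i|\le N$. If $L_i$ lifts modulo $\mm_{s_i}^{r_i}$, then $\sum_ir_i\le C\delta$.
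\end{proposition}
\begin{proof}
By quasi-compactness, we may replace $S$ by an \'etale neighbourhood of a given point $s_0$. We may also enlarge $k$, since a nonempty open subset of the base-changed curve contains all but finitely many of the original points. Assume that $S$ is affine and that $H$ is very ample.

\emph{Reduction to surfaces.} Suppose that $d\ge3$. Choose $d-1$ general hyperplanes, and extend $k$ to an algebraic closure of $k(\PP^{d-2})$. The generic linear space of codimension $d-2$ containing their intersection cuts out a family of surfaces which is smooth near $s_0$. Restriction to it preserves $|\cdot|$. If $e$ is the exponent given by Lemma \ref{brauer} for $V=X_{\bar\eta}$, then the restriction of $\xi$ is not the class of a line bundle on any geometric generic fibre. So it is enough to prove the proposition for $d=2$, with $e=1$. We may also assume that $S'$ is connected.

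\emph{The Jacobian.} Choose a pencil of cubic hypersurfaces which is Lefschetz on $X_{s_0}$ \cite[Exp.~XVII, 2.5.2]{SGA7}. All its members are irreducible. Indeed, a reducible member would be a sum $\Gamma_1+\Gamma_2$ with $\Gamma_1\cdot\Gamma_2=1$, whereas the Hodge index theorem gives
\[\Gamma_1\cdot\Gamma_2\ge\frac{(\Gamma_1\cdot H)(\Gamma_2\cdot H)}{H^2}\ge\frac{3H^2-1}{H^2}\ge2 .\]
Localise $S$ further. The pencil then defines a flat family $\tau:\mathcal C\to\PP^1\times S$ of integral curves with at most nodes, generically smooth over each $\PP^1\times\{s\}$. One of its base points gives a section $E\subseteq\mathcal C$, which is a $(-1)$-curve on each surface $\mathcal C_s$.

The scheme $J:=\Pic^0(\mathcal C/\PP^1\times S)$ is semi-abelian \cite[9.4/1]{BLR}. Let $\vartheta$ be the inverse of the Deligne pairing of the universal line bundle with itself. It is symmetric, and ample on the generic fibre, hence relatively ample \cite[Thm.~VIII.2]{Ray}. So a power of $\vartheta$, twisted by a line bundle from $\PP^1\times\bar S$, extends to an ample bundle $\Theta$ on a normal projective compactification $\bar J$. We are now in the setting of Section \ref{s2}. (If $g=0$, the next step shows that no $\xi$ satisfies the hypothesis.)

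\emph{The covering.} Since $S'$ is an affine curve, $\xi$ lifts to $H^2(X_{S'},\mu_N)$. Pull back a lift to $\mathcal C_{S'}$, and subtract the multiple of $c_1(E)$ which makes its degree on the fibres of $\tau$ zero. The Leray spectral sequence for $\tau$ then gives a torsor $\mathcal T$ over $\PP^1\times S'$ under $R^1\tau_*\mu_N=J[N]$. Set
\[P:=(\mathcal T\times J_{S'})/J[N],\qquad\pi(t,a):=Na .\]
Recall that, if $M$ is a line bundle of relative degree zero with class $a_M$ in $J$, then the torsor attached to $c_1(M)$ is, up to sign, the Kummer torsor $[N]^{-1}(a_M)$.

Suppose that $P$ has a point over $\Omega(u)$. Then $\mathcal T$ is a Kummer torsor over that field. As $H^2(\Omega(u),\mu_N)=0$, our class on $\mathcal C_{\Omega(u)}$ is that of a line bundle. The image of $\xi$ in $\Br(X_\Omega)$ therefore vanishes at the generic point, and so it is zero. This contradicts the hypothesis on $\xi$. Hence the covering is non-split.

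\emph{The sections.} Choose a lift of $L_i$ modulo $\mm_{s_i}^{r_i}$, pull it back to $\mathcal C$, and put $M_i:=L_i-3\langle L_i,H\rangle E$. This has relative degree zero, so it defines a section $a_i$ of $J$ over $\PP^1\times\Spec\OO_{S',s_i}/\mm_{s_i}^{r_i}$. \'Etale cohomology is insensitive to nilpotents, so $\mathcal T$ restricts to the Kummer torsor of $\pm a_i$ over this scheme. Thus $P$ has a section $\sigma_i$ of order $r_i$ with $\pi\sigma_i=\pm a_i$.

On $\PP^1\times\{s_i\}$ we have
\[\deg a_i^*\vartheta=-M_i^2=9\langle L_i,H\rangle^2-\langle L_i,L_i\rangle\le(9H^2+1)|L_i|^2\le(9H^2+1)N^2 .\]
So the heights of the $\sigma_i$ are bounded by a constant depending only on the family, and Theorem \ref{torsor} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
Let $C$ and $e$ be as in Proposition \ref{cover}, and choose
\[C_0>\max\big(C,\ e\Delta^{1/2},\ 2\langle H,H\rangle^{1/2}\big).\]
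The set $\Sigma$ defines a finite \'etale cover $S_\Sigma\to S$ of degree $\#\Sigma$, carrying a tautological section $\xi$ of $R^2f_*\mu_N$. Each pair $(s_i,c_1(L_i))$ is a closed point of $S_\Sigma$.

These points are distinct. If two of them coincide, then $L_i-L_j=NL'$ for a line bundle $L'$ with $|L'|\le2/C_0$. The number $\langle H,H\rangle|L'|^2$ is then an integer smaller than $1$, so $L_i$ and $L_j$ are numerically equivalent and $i=j$.

Moreover, each connected component of $S_\Sigma$ containing one of these points satisfies the hypothesis of Proposition \ref{cover}. Otherwise, specialisation would give $eL_i=L_0+NL'$ in $\Num(X_{s_i})$, with $L_0\in V_{s_i}$. Then $L'$ would be exceptional and
\[|L'^\perp|=\frac eN|L_i^\perp|\le\frac e{C_0}<\Delta^{-1/2},\]
contradicting Lemma \ref{lattice}. Apply Proposition \ref{cover} to each of these components and add the results.
\end{proof}

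\section{Sharpness of the bounds}\label{s4}

\begin{example}[Theorem \ref{count}]
Suppose that $\rho<b_2$ and that some fibre $X_s$ has Picard number $b_2$. The exceptional classes on $X_s$ form the complement of a proper subspace in a lattice of rank $b_2$. So this fibre alone contributes at least a constant times $T^{b_2}$ for large $T$.

For instance, the Fermat surface of degree $p^a+1$ has Picard number $b_2$ \cite{SK}. We may take any one-parameter family of surfaces through it whose generic member is not supersingular. Thus the exponent in Theorem \ref{count} is attained with $b_2$ arbitrarily large.
\end{example}

\begin{example}[Theorems \ref{main} and \ref{orbit}]
Let $\mathcal E\to S$ be the universal elliptic curve over a connected modular curve of level at least $3$ and prime to $p$. Fix a closed point $s$, defined along with the family over a finite field $\mathbb F_q$. Put $X:=\mathcal E\times\mathcal E_s$, polarised by the sum of the two axes. Then $\rho=2$ and $b=4$. An isogeny $\psi:\mathcal E_t\to\mathcal E_s$ gives, by pullback of the Poincar\'e bundle, an exceptional line bundle $L_\psi$ on $X_t$ with $|L_\psi|^2=2\deg\psi$.

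The Frobenius twist $\mathcal E^{(q^a)}$ is the constant curve $\mathcal E_s$ modulo $\mm_s^{q^a}$. So the $q^a$-power Frobenius endomorphism $\psi$ of $\mathcal E_s$ lifts to that order, and $L_\psi$ lifts to $Y_r$ with
\[r=q^a=\tfrac12|L_\psi|^{b-2}.\]
Hence the exponent in (order) and (crys-$\phi$-$r$) cannot be smaller than $b-2$.

Next let $N$ be a large prime, and let $\Sigma$ consist of the classes of the isomorphisms $\mathcal E_{\bar\eta}[N]\to\mathcal E_s[N]$ which respect the Weil pairing. Then $\#\Sigma\le N^3$. For each $n\equiv1\bmod N$ prime to $p$, the curve $\mathcal E_s$ has at least $n$ cyclic subgroups of order $n$. The duals of the quotient isogenies give at least $n$ distinct pairs $(t,L_\psi)$ with $c_1(L_\psi)\in\Sigma$. Summing over $n\le N^2/(2C_0^2)$ produces at least a constant times $N^3$ pairs with $|L_\psi|\le N/C_0$. So the dependence on $\#\Sigma$ in Theorem \ref{orbit} is optimal.
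\end{example}

\end{document}
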